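\documentclass[a4paper,reqno,oneside,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\newcommand{\spece}{\spec_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Essential spectrum for critical shell interactions]{A short proof of the curvature formula for the essential spectrum of Dirac operators with critical shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhellal and Pankrashkin showed that a critical shell interaction on a smooth compact surface adds an interval to the essential spectrum of the three-dimensional Dirac operator, and they expressed this interval through the principal curvatures. We give a short proof of their theorem which uses no layer potentials and no Schur complements. The curvature comes from a single commutator, that of the scalar Dirichlet-to-Neumann map with the normal field, and the new spectrum is an affine image of the range of the geodesic torsion.
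\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be pairwise anticommuting Hermitian $4\times4$ matrices whose squares equal $1$ (we write scalars for multiples of the identity). Put $\alpha\cdot a:=\sum_j a_j\alpha_j$ for $a\in\cc^3$. For a mass $m\in\rr$, the Dirac operator
\[
D:=-i\alpha\cdot\nabla+m\beta
\]
acts on $\cc^4$-valued functions and satisfies $D^2=-\Delta+m^2$.

Let $\Sigma\subset\rr^3$ be a compact $C^\infty$ surface, not necessarily connected, which is the boundary of a bounded open set $\Omega_+$. We write $\Omega_-:=\rr^3\setminus\overline{\Omega_+}$, and $\nu$ is the unit normal on $\Sigma$ directed into $\Omega_-$. The spaces
\[
\cD_\pm:=\{u\in L^2(\Omega_\pm,\cc^4):\ Du\in L^2(\Omega_\pm,\cc^4)\}
\]
carry the graph norm. They contain $C_c^\infty(\overline{\Omega_\pm},\cc^4)$ as a dense subspace, and the restriction to $\Sigma$ extends to bounded trace maps
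\[
\gamma_\pm:\cD_\pm\to\cH:=H^{-\frac12}(\Sigma,\cc^4),
\]
see \cite[Sec.~2]{OBV}. Given $\ep,\mu\in\rr$, the formal expression $D+(\ep+\mu\beta)\delta_\Sigma$ is realized in $L^2(\rr^3,\cc^4)$ as the operator $H:u_+\oplus u_-\mapsto Du_+\oplus Du_-$, defined on all $u_+\oplus u_-\in\cD_+\oplus\cD_-$ such that
\begin{equation}\label{TC}
i(\alpha\cdot\nu)(\gamma_+u_+-\gamma_-u_-)+\tfrac12(\ep+\mu\beta)(\gamma_+u_++\gamma_-u_-)=0.
\end{equation}

These operators go back to \cite{DES} for spheres and to \cite{AMV} for general surfaces. For $\ep^2-\mu^2\neq4$ the interaction leaves the essential spectrum unchanged \cite{BEHL}. In the critical case $\ep^2-\mu^2=4$ the operator $H$ remains self-adjoint, see \cite{BH,OBV} for $\mu=0$ and \cite{B,BHSS} in general, but essential spectrum can appear in the gap. This was first noticed in \cite{BH} for surfaces with a flat part. For closed curves in the plane exactly one point is added \cite{BHOP}. The three-dimensional problem was solved by Benhellal and Pankrashkin \cite{BP}, and our purpose is to give a simpler proof of their result.

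\begin{theorem}\label{main}
Assume $\ep^2-\mu^2=4$, and set $A_\Sigma:=\max_\Sigma|\kappa_1-\kappa_2|$, where $\kappa_1,\kappa_2$ are the principal curvatures of $\Sigma$. Then
\[
\spece H=\big(-\infty,-|m|\big]\cup\Big[-\frac{m\mu}{\ep}-\frac{A_\Sigma}{2|\ep|},\,-\frac{m\mu}{\ep}+\frac{A_\Sigma}{2|\ep|}\Big]\cup\big[|m|,\infty\big).
\]
\end{theorem}

The proof in \cite{BP} starts from a Birman--Schwinger principle for the essential spectrum, established in \cite{B}. It then passes to the Schur complement of an unbounded block matrix of boundary integral operators, expands this complement, and computes several principal symbols from singular kernels, using also the symbol of the Neumann--Poincar\'e operator. The recent extension to bounded domains \cite{BBHP} adapts the same scheme.

None of these steps is needed below. We parametrize Weyl sequences by their Dirichlet data, on which $D$ acts, from the two sides of $\Sigma$, as two first-order operators $D_\pm$. Criticality makes their first-order parts cancel in a suitable combination $Z$, for which there is a one-line exact formula. The symbol of $Z$ is read off from this formula, and the rest is linear algebra. Besides the traces and the self-adjointness of $H$ (which is reproved in Remark~\ref{rem-sa}), we use only the textbook facts listed in Section~\ref{sec-prep}.

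Several ingredients have predecessors. Reduction to the boundary by a Poisson operator is classical, see the survey \cite{G}. A similar cancellation between two Dirichlet-to-Neumann maps governs critical sign-changing Laplacians \cite{CPP}. Our identity $D_\pm^2=\lambda^2$ takes over the role of the quadratic identity for the Cauchy operator used in \cite{BP}, and we extract a lower-order symbol from it in the spirit of the factorization method of \cite{LU}. As in \cite{BP}, the passage from operators to symbols rests on the equivalence of ellipticity and the Fredholm property.

From now on $\ep^2-\mu^2=4$. A sequence in a Hilbert space is called \emph{singular} if it tends to zero weakly but not in norm. By Weyl's criterion, $\lambda\in\spece H$ if and only if $(H-\lambda)u_j\to0$ for some singular sequence $(u_j)$ in $L^2(\rr^3,\cc^4)$ with $u_j\in\dom H$. For real $\lambda$ with $|\lambda|\ge|m|$, take $p\in\rr^3$ with $|p|^2=\lambda^2-m^2$, a vector $v\ne0$ with $(\alpha\cdot p+m\beta)v=\lambda v$, and $0\ne\chi\in C_c^\infty(\rr^3\setminus\{0\})$. For large $j$ the functions $j^{-3/2}\chi(x/j)e^{i\langle p,x\rangle}v$ vanish near $\Sigma$ and form such a sequence. It therefore remains to prove that
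\begin{equation}\label{goal}
\text{for }|\lambda|<|m|:\qquad \lambda\in\spece H\ \Longleftrightarrow\ |\tau|\le\tfrac12A_\Sigma,\qquad\text{where }\tau:=\ep\lambda+m\mu.
\end{equation}
We fix $\lambda\in(-|m|,|m|)$. The operators $D_\pm$ are introduced in Section~\ref{sec-prep}, the symbol of $Z$ is found in Section~\ref{sec-symb}, and \eqref{goal} is deduced in Section~\ref{sec-weyl}.

\section{Preparations for the proof}\label{sec-prep}

\subsection*{The transmission condition}
Put
\[
N:=\alpha\cdot\nu,\qquad \Gamma:=\tfrac12(\ep+\mu\beta),\qquad R:=-iN\Gamma .
\]
Criticality means that $\Gamma^{-1}=\frac12(\ep-\mu\beta)$. Hence
\begin{equation}\label{gxg}
\Gamma X\Gamma=X\quad\text{for every $X$ anticommuting with $\beta$.}
\end{equation}
In particular $R^2=-1$, and the adjoint matrix $R^*=i\Gamma N$ also has square $-1$. Multiplied by $-iN$, condition \eqref{TC} reads $(1-R)\gamma_-u_-=(1+R)\gamma_+u_+$. Since $1+R=(1-R)R$ and $1-R$ is invertible, this is equivalent to
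\begin{equation}\label{TC2}
\gamma_-u_-=R\,\gamma_+u_+ .
\end{equation}

\subsection*{Pseudodifferential operators}
All pseudodifferential operators on $\Sigma$ are classical, and scalar ones act componentwise. We identify covectors with tangent vectors and evaluate principal symbols on
\[
S\Sigma:=\{(x,\omega):\ x\in\Sigma,\ \omega\in T_x\Sigma,\ |\omega|=1\}.
\]
We use the following standard facts \cite[Sec.~18.1 and Ch.~19]{Ho}. Principal symbols are multiplicative. Operators of order $0$ are bounded in $\cH$, and those of order $-1$ are compact. An operator of order $0$ is Fredholm in $L^2$ if and only if its principal symbol is invertible everywhere on $S\Sigma$. If $\Lambda$ is a scalar first-order operator with principal symbol $|\xi|$ and $F$ is a smooth matrix function, then $i[\Lambda,F]$ has order $0$, and its principal symbol is the directional derivative $\partial_\omega F$.

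\begin{lemma}\label{lem-pair}
Let $Q,Z$ be $4\times4$ matrix operators of order $0$ with principal symbols $q,z$. There is a singular sequence $(\varphi_j)$ in $\cH$ with $Q\varphi_j\to0$ and $Z\varphi_j\to0$ if and only if $\ker q\cap\ker z\neq\{0\}$ at some point of $S\Sigma$.
\end{lemma}

\begin{proof}
Conjugation by $(1-\Delta_\Sigma)^{1/4}$, with $\Delta_\Sigma$ the Laplace--Beltrami operator, preserves principal symbols, so we may replace $\cH$ by $L^2(\Sigma,\cc^4)$. By Weyl's criterion such a sequence then exists if and only if the non-negative operator $Q^*Q+Z^*Z$ is not Fredholm, that is, if and only if $q^*q+z^*z$ has a non-trivial kernel somewhere.
\end{proof}

\subsection*{The Dirac operator on Dirichlet data}
Set $k^2:=m^2-\lambda^2>0$, so that $(D+\lambda)(D-\lambda)=-\Delta+k^2$. For $\varphi\in C^\infty(\Sigma,\cc^4)$ let $P_\pm\varphi$ be the unique solution $u\in H^1(\Omega_\pm,\cc^4)$ of
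\[
(-\Delta+k^2)u=0\ \text{ in }\Omega_\pm,\qquad u|_\Sigma=\varphi .
\]
It belongs to every $H^s(\Omega_\pm,\cc^4)$. The Dirichlet-to-Neumann maps $\Lambda_\pm\varphi:=\pm\partial_\nu P_\pm\varphi$ are scalar first-order pseudodifferential operators with principal symbol $|\xi|$, see \cite[Ch.~7, Sec.~11]{T} and \cite{G}. (Replacing $\Omega_-$ by its intersection with a large ball changes $\Lambda_-$ only by a smoothing operator.) Moreover, $P_\pm$ extend to $\cH$, with
\begin{equation}\label{poisson}
C^{-1}\|\varphi\|_\cH\le\|P_\pm\varphi\|_{L^2(\Omega_\pm)}\le C\|\varphi\|_\cH .
\end{equation}
Indeed, by Green's formula $P_\pm$ is the adjoint of the map $f\mapsto\mp\partial_\nu w$, where $w\in H^2\cap H^1_0$ solves $(-\Delta+k^2)w=f$. This map is a bounded surjection $L^2(\Omega_\pm)\to H^{1/2}(\Sigma)$ by elliptic regularity and the trace theorem.

Define $D_\pm\varphi:=(DP_\pm\varphi)|_\Sigma$ for smooth $\varphi$. Splitting the gradient into its normal and tangential parts, we obtain
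\begin{equation}\label{dpm}
D_\pm=\mp iN\Lambda_\pm+D_\Sigma+m\beta,\qquad D_\Sigma:=-i\sum_{j=1}^2(\alpha\cdot e_j)\,\partial_{e_j},
\end{equation}
where $e_1,e_2$ is any orthonormal basis of $T_x\Sigma$. The function $DP_\pm\varphi$ is again annihilated by $-\Delta+k^2=D^2-\lambda^2$. Therefore
\begin{equation}\label{square}
DP_\pm=P_\pm D_\pm,\qquad D_\pm^2=\lambda^2 .
\end{equation}

\begin{lemma}\label{lem-est}
If $u\in\cD_\pm$ and $\varphi=\gamma_\pm u$, then $u-P_\pm\varphi\in H_0^1(\Omega_\pm,\cc^4)$ and
\[
\|u-P_\pm\varphi\|_{H^1(\Omega_\pm)}+\|(D_\pm-\lambda)\varphi\|_\cH\le C\|(D-\lambda)u\|_{L^2(\Omega_\pm)},
\]
with $C$ independent of $u$.
\end{lemma}

\begin{proof}
By density we may assume $u\in C^\infty_c(\overline{\Omega_\pm},\cc^4)$. The function $w:=u-P_\pm\varphi$ vanishes on $\Sigma$, so
\[
\|\nabla w\|^2+k^2\|w\|^2=\big\langle(-\Delta+k^2)u,w\big\rangle=\big\langle(D-\lambda)u,(D+\lambda)w\big\rangle .
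\]
This gives $\|w\|_{H^1}\le C\|(D-\lambda)u\|$. The bound on the second term now follows from \eqref{poisson}, because $P_\pm(D_\pm-\lambda)\varphi=(D-\lambda)u-(D-\lambda)w$.
\end{proof}

\section{The principal symbol}\label{sec-symb}

For $(x,\omega)\in S\Sigma$ we decompose the tangent vector $\partial_\omega\nu$ as
\[
\partial_\omega\nu=\kappa\,\omega+t,\qquad\kappa\in\rr,\quad t\perp\omega .
\]
Up to sign, $\kappa$ is the normal curvature and $|t|$ is the geodesic torsion in the direction $\omega$. Choose an orthonormal basis of $T_x\Sigma$ with $\partial_{e_j}\nu=\kappa_je_j$ (the sign convention for $\kappa_j$ does not affect $A_\Sigma$). For $\omega=e_1\cos\theta+e_2\sin\theta$ one finds $|t|=|\kappa_1-\kappa_2|\,|\sin\theta\cos\theta|$. Hence
\begin{equation}\label{range}
\big\{|t(x,\omega)|:\ (x,\omega)\in S\Sigma\big\}=\big[0,\tfrac12A_\Sigma\big].
\end{equation}

By \eqref{dpm}, the principal symbols of $D_+$ and $D_-$ are $d:=\alpha\cdot(\omega-i\nu)$ and $d^*=\alpha\cdot(\omega+i\nu)$. As $\omega,\nu,t$ are mutually orthogonal, $d$ anticommutes with $\alpha\cdot t$ as well as with $\beta$, and
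\begin{equation}\label{alg}
d^2=0,\qquad dN+Nd=-2i,\qquad d^*N=-Nd .
\end{equation}
Lemma~\ref{lem-est} and condition \eqref{TC2} suggest studying the operator
\begin{equation}\label{defZ}
Z:=(D_+-\lambda)+R^*(D_--\lambda)R .
\end{equation}

\begin{lemma}\label{lem-Z}
The operator $Z$ has order $0$, and its principal symbol is
\[
z=\alpha\cdot t-\tau\Gamma+\kappa d .
\]
\end{lemma}

\begin{proof}
Since $N$ anticommutes with $\alpha\cdot e_j$, the product rule gives
\[
D_\Sigma N+ND_\Sigma=-i\sum_{j=1}^2(\alpha\cdot e_j)(\alpha\cdot\partial_{e_j}\nu)=-ih,\qquad h:=\kappa_1+\kappa_2 .
\]
Together with \eqref{dpm} this yields
\[
N(D_--\lambda)N=i\Lambda_-N-D_\Sigma-ihN-(m\beta+\lambda).
\]
We multiply by $\Gamma$ on both sides, which by \eqref{gxg} leaves the first three terms on the right unchanged, and add $D_+-\lambda$. Then $D_\Sigma$ cancels, and the constant terms sum up to
\[
m\beta-\lambda-(m\beta+\lambda)\Gamma^2=-\big[m\beta(\Gamma-\Gamma^{-1})+\lambda(\Gamma+\Gamma^{-1})\big]\Gamma=-\tau\Gamma .
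\]
We arrive at the exact formula
\begin{equation}\label{key}
Z=i[\Lambda_-,N]+iN(\Lambda_--\Lambda_+-h)-\tau\Gamma .
\end{equation}
The commutator term has order $0$ and principal symbol
\[
\partial_\omega N=\alpha\cdot(\kappa\omega+t)=\alpha\cdot t+\kappa d+i\kappa N,
\]
while $\Lambda_--\Lambda_+-h$ is a \emph{scalar} operator of order $0$. Hence $Z$ has order $0$, and
\[
z=\alpha\cdot t-\tau\Gamma+\kappa d+cN
\]
with some scalar function $c$ on $S\Sigma$.

It remains to see that $c=0$. From \eqref{square}, \eqref{defZ} and $(R^*)^2=-1$ we get
\[
(D_-+\lambda)R^*Z(D_++\lambda)=0,\qquad\text{hence}\qquad d^*R^*zd=0 .
\]
Since $d^*R^*=i\Gamma^{-1}d^*N=-i\Gamma^{-1}Nd$, this means that $dzd=0$. On the other hand, $d(\alpha\cdot t)d=d\Gamma d=0$ and $dNd=-2id$ by \eqref{alg}, so $dzd=-2ic\,d$. As $d\neq0$, we conclude that $c=0$.
\end{proof}

\begin{lemma}\label{lem-ker}
At each point of $S\Sigma$ one has $\ker d\cap\ker z\neq\{0\}$ if and only if $|\tau|=|t|$.
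\end{lemma}

\begin{proof}
The space $\ker d$ is non-trivial because $d^2=0$. It is invariant under $\beta$ and $\alpha\cdot t$, hence under $B:=\Gamma^{-1}(\alpha\cdot t)$, and on it $z=\Gamma(B-\tau)$. By \eqref{gxg} we have $B^2=|t|^2$, and $B$ anticommutes with $\beta$. So the spectrum of $B$ on $\ker d$ is contained in $\{-|t|,|t|\}$ and is symmetric about $0$. Therefore it equals $\{-|t|,|t|\}$.
\end{proof}

\section{Analysis of Weyl sequences}\label{sec-weyl}

Let $G:=(1-\Delta_\Sigma)^{-1/2}$ and $Q:=(D_++\lambda)G$. The operator $Q$ has order $0$ and principal symbol $d$, and $(D_+-\lambda)Q=0$ by \eqref{square}.

\begin{lemma}\label{lem-weyl}
One has $\lambda\in\spece H$ if and only if there is a singular sequence $(\varphi_j)$ in $\cH$ with $Q\varphi_j\to0$ and $Z\varphi_j\to0$.
\end{lemma}

\begin{proof}
Let $u_j=u_{j,+}\oplus u_{j,-}\in\dom H$ be a singular sequence with $(H-\lambda)u_j\to0$. It tends weakly to zero in $\cD_+\oplus\cD_-$, so $\varphi_j:=\gamma_+u_{j,+}$ tends weakly to zero in $\cH$. By \eqref{TC2} and Lemma~\ref{lem-est},
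\[
u_j-(P_+\varphi_j\oplus P_-R\varphi_j)\to0\ \text{ in }L^2,\qquad
(D_+-\lambda)\varphi_j\to0,\quad(D_--\lambda)R\varphi_j\to0\ \text{ in }\cH .
\]
The first relation and \eqref{poisson} show that $(\varphi_j)$ is singular, and the other two give $Z\varphi_j\to0$. The operator $Q-G(D_+-\lambda)$ has order $-1$ and is thus compact, so $Q\varphi_j\to0$ as well.

Conversely, let $(\varphi_j)$ be as in the statement. Since $Q$ and $Z$ are bounded, we may assume that all $\varphi_j$ are smooth. By \eqref{alg} the operator $QN+NQ+2i$ has order $-1$, so the smooth functions $\psi_j:=QN\varphi_j$ satisfy $\psi_j+2i\varphi_j\to0$ in $\cH$. Thus $(\psi_j)$ is singular and $Z\psi_j\to0$. In addition $(D_+-\lambda)\psi_j=0$, so \eqref{defZ} gives $(D_--\lambda)R\psi_j=-R^*Z\psi_j\to0$. The functions
\[
u_j:=P_+\psi_j\oplus P_-R\psi_j
\]
satisfy \eqref{TC2} and hence lie in $\dom H$. By \eqref{poisson} and \eqref{square} they form a singular sequence, and $(H-\lambda)u_j=0\oplus P_-(D_--\lambda)R\psi_j\to0$.
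\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{lem-weyl} and~\ref{lem-pair}, we have $\lambda\in\spece H$ if and only if $\ker d\cap\ker z\ne\{0\}$ somewhere on $S\Sigma$. By Lemma~\ref{lem-ker} this happens exactly when $|\tau|$ is a value of $|t|$, and by \eqref{range} this means $|\tau|\le\frac12A_\Sigma$. This is \eqref{goal}, and the theorem follows.
\end{proof}

\begin{remark}\label{rem-sa}
The self-adjointness of $H$, quoted above from \cite{B,BHSS}, also follows from Lemmas~\ref{lem-est} and~\ref{lem-Z}, which do not use it. As $m\beta$ is bounded and symmetric, we may take $m=1$ and $\lambda=0$. Write $U\varphi:=P_+\varphi\oplus P_-R\varphi$, and let $H'$ be the restriction of $H$ to the functions $w+U\varphi$ with $w\in H^1_0(\rr^3\setminus\Sigma,\cc^4)$ and $\varphi$ smooth.

By Lemma~\ref{lem-est}, every $u\in\dom H$ equals $w+U\varphi$ with such a $w$ and with $\varphi,D_+\varphi\in\cH$. Friedrichs' mollifier lemma provides smooth $\varphi_j$ with $\varphi_j\to\varphi$ and $D_+\varphi_j\to D_+\varphi$ in $\cH$. Since $Z$ is bounded, also $D_-R\varphi_j\to D_-R\varphi$, so $U\varphi_j\to U\varphi$ in the graph norm. Hence $H^*=(H')^*$.

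Testing with functions supported away from $\Sigma$ shows that $(H')^*$ acts as $D$ on a subspace of $\cD_+\oplus\cD_-$. For $u\in\cD_+\oplus\cD_-$ and $v=w+U\varphi\in\dom H'$, Green's formula and $R^*NR=N$ give
\[
\langle Du,v\rangle-\langle u,Dv\rangle=\big\langle -iN(\gamma_+u_+-R^{-1}\gamma_-u_-),\varphi\big\rangle_\Sigma .
\]
Therefore $u\in\dom(H')^*$ exactly when \eqref{TC2} holds, that is, $(H')^*=H$.
\end{remark}

\begin{remark}
The argument applies equally to a smooth closed curve in the plane, with Pauli matrices in place of $\alpha_j$ and $\beta$. There $t=0$, because the tangent space is a line, and one recovers the single point $-m\mu/\ep$ found in \cite{BHOP}.
\end{remark}

\end{document}
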